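\documentclass[leqno,11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz-cd}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aug}{\operatorname{Aug}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title{Linearized Contact Homology Via Stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short proof of Chaidez's theorem that the augmentation classes of a closed contact manifold, together with their linearized contact homologies, are contact invariants. The proof stabilizes the contact dg-algebra once and splits a surjection. It uses no dg-algebra homotopies, path objects or model categories.
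\end{abstract}

\maketitle

\section{Introduction} \label{sec:introduction}

An augmentation of the contact dg-algebra of a closed contact manifold cuts that algebra down to a chain complex with one generator for each good Reeb orbit. The homology of this complex is linearized contact homology. The construction originates in the work of Chekanov \cite{chekanov} on Legendrian links, and the dg-algebra to which it is applied here is part of the symplectic field theory of Eliashberg-Givental-Hofer \cite{egh}.

\vspace{3pt}

Rigorous constructions of the contact dg-algebra were given by Pardon \cite{pardon} and Bao-Honda \cite{baohonda}. Pardon's construction depends on a choice of \emph{Floer data}, consisting of a non-degenerate contact form, an almost complex structure and a perturbation datum. The following part of his work, reviewed in Section \ref{subsec:contact_dga}, is the only outside result that our proof uses.

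\begin{maintheorem}[Pardon] \label{thm:pardon} Let $(Y,\xi)$ be a closed co-oriented contact manifold.
\begin{itemize}
\item[(a)] Each choice of Floer data $D$ determines a $\Z/2$-graded commutative dg-algebra $A_D$ over $\Q$, freely generated by the good Reeb orbits. The differential of each generator is a polynomial in generators of strictly smaller period.
\item[(b)] For any two choices $D$ and $D'$ there is a quasi-isomorphism of dg-algebras $A_D \to A_{D'}$.
\end{itemize}
\end{maintheorem}

Pardon shows that his maps in (b) are unique up to chain homotopy, but a chain homotopy need not descend to the linearizations. Chaidez \cite{chaidez} proved that linearized contact homology is an invariant nevertheless. To state his result, call two augmentations $\epsilon$ and $\mu$ of a dg-algebra $A$ \emph{weakly equivalent} if
\[\epsilon = \mu \circ \Phi \qquad\text{for some quasi-isomorphism of dg-algebras}\qquad \Phi:A \to A.\]

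\begin{maintheorem}[Main Theorem, Chaidez] \label{thm:main} Let $(Y,\xi)$ be a closed co-oriented contact manifold.
\begin{itemize}
\item[(a)] Weak equivalence is an equivalence relation on the augmentations of $A_D$. The set of classes $\Aug(A_D)$ is in canonical bijection with a set $\Aug(Y,\xi)$ that does not depend on $D$. The resulting bijection $\Aug(A_{D'}) \to \Aug(A_D)$ is pullback by any quasi-isomorphism of dg-algebras $A_D \to A_{D'}$.
\item[(b)] Up to isomorphism of $\Z/2$-graded vector spaces over $\Q$, the linearized homology of $(A_D,\epsilon)$ depends only on the class $[\epsilon] \in \Aug(Y,\xi)$. It is denoted by $LCH_{[\epsilon]}(Y,\xi)$.
\end{itemize}
\end{maintheorem}

\noindent This is the invariance statement quoted in recent work that uses linearized contact homology, such as \cite{alz,xie,zhou}. A functorial version, based on geometrically constructed dg-algebra homotopies, is announced in \cite{alz}.

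\vspace{3pt}

This note gives a simpler proof of Theorem \ref{thm:main}. The problem is to reverse a quasi-isomorphism $\Phi:A \to B$ in a way that respects augmentations and linearizations. Chaidez does this with a Whitehead theorem, building an inverse of $\Phi$ and a dg-algebra homotopy in the same induction. We instead adjoin to $A$ one cancelling pair of generators for each generator of $B$. This changes neither the homology nor the linearized homology of $A$, and it makes $\Phi$ surjective. The surjection has a strict section, so there is no homotopy to construct or to linearize.

\vspace{3pt}

The ingredients are classical. Stabilization is the basic move in Chekanov's invariance proof \cite{chekanov}. Adjoining cancelling pairs to make a map surjective, and lifting through a surjective quasi-isomorphism, are the \emph{surjective trick} and the \emph{lifting lemma} of rational homotopy theory (cf. F\'elix-Halperin-Thomas \cite[\S 12]{fht}, Bousfield-Gugenheim \cite{bg} and Hinich \cite[\S 2.2]{hinich}). We combine them in the manner of Brown's factorization lemma \cite{brown}. Our contribution is the observation that these two steps, both proved below, suffice for all of Theorem \ref{thm:main}.

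\vspace{3pt}

Section \ref{sec:algebra} contains the algebra and Section \ref{sec:contact} deduces Theorem \ref{thm:main}. Section \ref{sec:comparison}, which is not needed for the proof, compares the argument with the earlier ones.

\section{Homological Algebra} \label{sec:algebra}

In this section we prove one lemma about dg-algebras and draw two consequences from it.

\subsection{Pointed DG-Algebras And Linearization} Our terminology agrees with that of \cite{chaidez}.

\begin{remark}[Conventions] \label{rmk:conventions} We work over a commutative $\Q$-algebra $R$, with gradings in $\Z$ or $\Z/2m$ and differentials of degree $-1$. The ring $R$ has zero differential and may itself be graded in even degrees. A \emph{cdg-algebra} is a unital, graded-commutative dg-algebra over $R$, and $SW$ is the free graded-commutative algebra on a graded module $W$. For Theorem \ref{thm:main}, take $R = \Q$ and gradings in $\Z/2$.
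\end{remark}

\begin{definition} An \emph{augmentation} of a cdg-algebra $A$ is a cdg-algebra map $\epsilon:A \to R$, and the pair $(A,\epsilon)$ is a \emph{pointed cdg-algebra}. A cdg-algebra map
\[\Phi:(A,\epsilon) \to (B,\mu) \qquad\text{is \emph{pointed} if}\qquad \mu \circ \Phi = \epsilon.\]
A \emph{weak equivalence} is a pointed map that induces an isomorphism on homology.
\end{definition}

\begin{definition} A cdg-algebra $B$ is \emph{Sullivan} if it is free, as a graded-commutative algebra, on homogeneous elements $v_i$ indexed by a well-ordered set, such that
\[dv_i \in B_{<i} \qquad\text{where $B_{<i}$ is the subalgebra generated by the $v_j$ with $j < i$.}\]
\end{definition}

\begin{definition} Let $(A,\epsilon)$ be a pointed cdg-algebra and write $A_\star = \ker(\epsilon)$. Its \emph{linearized complex} and \emph{linearized homology} are
\[LC(A,\epsilon) = A_\star/A_\star^2 \qquad\text{and}\qquad LH(A,\epsilon) = H(LC(A,\epsilon)).\]
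Both are functors with respect to pointed maps.
\end{definition}

\begin{example} If $A$ is free on generators $v_i$, then it is also free on the elements $v_i - \epsilon(v_i)$. Their classes form a basis of $LC(A,\epsilon)$, and the differential is the linear part of $d$ in these variables. This is the usual description of linearization in contact topology.
\end{example}

\subsection{Main Homological Lemma} All of the work is done in the following lemma.

\begin{lemma}[Reversal] \label{lem:main} If $B$ is Sullivan and $\Phi:(A,\epsilon) \to (B,\mu)$ is a weak equivalence, then there is a weak equivalence
\[\Psi:(B,\mu) \to (A,\epsilon) \qquad\text{such that $\Phi \circ \Psi$ induces the identity on $H(B)$ and $LH(B,\mu)$.}\]
\end{lemma}

\begin{proof} Let $W$ be the free module with two basis elements $x_i$ and $y_i$ for each generator $v_i$ of $B$, where $|x_i| = |v_i|$, $dx_i = y_i$ and $dy_i = 0$. Form the stabilization $E = A \otimes SW$, with its inclusion $\iota:A \to E$. Define cdg-algebra maps $\rho:E \to A$ and $\pi:E \to B$ by
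\begin{align*}
\rho \circ \iota &= \Id, & \rho(x_i) &= 0, & \rho(y_i) &= 0,\\
\pi \circ \iota &= \Phi, & \pi(x_i) &= v_i - \mu(v_i), & \pi(y_i) &= dv_i.
\end{align*}
The augmentations $\epsilon \circ \rho$ and $\mu \circ \pi$ of $E$ are equal, since both extend $\epsilon$ and vanish on $W$. With this augmentation, $\iota$, $\rho$ and $\pi$ are pointed. We will find a section $\sigma$ of $\pi$ and set $\Psi = \rho \circ \sigma$.
\[
\begin{tikzcd}[column sep=large]
A \arrow[r,shift left,"\iota"] & E \arrow[l,shift left,"\rho"] \arrow[r,shift left,"\pi"] & B \arrow[l,shift left,dashed,"\sigma"]
\end{tikzcd}
\]

{\bf Step 1: Stabilization.} We claim that $\iota$ induces isomorphisms on $H$ and $LH$. Let $h$ be the odd derivation of $E$ with $h(A) = 0$, $h(x_i) = 0$ and $h(y_i) = x_i$. The derivation $dh + hd$ is zero on $A$ and the identity on $W$, so
\[dh + hd = k \cdot \Id \qquad\text{on the subcomplex}\qquad A \otimes S^kW.\]
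Since $R$ is a $\Q$-algebra, the summands of $E = \bigoplus_k A \otimes S^kW$ with $k \ge 1$ are acyclic. This proves the claim for $H$. The claim for $LH$ holds because $W$ is acyclic and
\[E_\star/E_\star^2 = (A_\star/A_\star^2) \oplus W.\]

{\bf Step 2: Section.} The map $\pi$ is surjective, since its image contains every $v_i$. It is a quasi-isomorphism, since $\iota$ and $\pi \circ \iota = \Phi$ are. Hence $\ker(\pi)$ is acyclic. We choose elements $\sigma(v_i) \in E$ of degree $|v_i|$ recursively, so that
\begin{equation} \label{eq:section} \pi(\sigma(v_i)) = v_i \qquad\text{and}\qquad d\sigma(v_i) = \sigma(dv_i).\end{equation}
The choices for $j < i$ define a cdg-algebra map $\sigma:B_{<i} \to E$ such that $\pi \circ \sigma$ is the inclusion. Thus $\sigma(dv_i) - y_i$ is a cycle in $\ker(\pi)$, and so it equals $dw_i$ for some $w_i \in \ker(\pi)$ of degree $|v_i|$. Then
\[\sigma(v_i) = \mu(v_i) + x_i + w_i\]
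satisfies (\ref{eq:section}). We obtain a cdg-algebra map $\sigma:B \to E$ with $\pi \circ \sigma = \Id$. It is pointed, because $(\mu \circ \pi) \circ \sigma = \mu$.

\vspace{3pt}

{\bf Conclusion.} Let $\Psi = \rho \circ \sigma$ and consider the induced maps on either $H$ or $LH$. We have $\rho_*\iota_* = \Id$, and $\iota_*$ is invertible by Step 1, so $\iota_*\rho_* = \Id$. Therefore
\[\Phi_*\Psi_* = \pi_*\iota_*\rho_*\sigma_* = \pi_*\sigma_* = \Id.\]
On $H$ the map $\Phi_*$ is invertible, so the pointed map $\Psi$ is a weak equivalence.
\end{proof}

\begin{corollary} \label{cor:linearization} A weak equivalence $\Phi$ between pointed Sullivan cdg-algebras induces an isomorphism on linearized homology.
\end{corollary}

\begin{proof} Take $\Psi$ as in Lemma \ref{lem:main}. On $LH$, the map $\Psi_*$ has the left inverse $\Phi_*$, and it has a right inverse by Lemma \ref{lem:main} applied to $\Psi$. So $\Psi_*$ is invertible, with inverse $\Phi_*$.
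\end{proof}

\subsection{Augmentations} To compare the augmentations of different algebras, we put a single equivalence relation on all of them at once.

\begin{lemma}[Augmentation Classes] \label{lem:classes} Let $\{A_D\}$ be a family of Sullivan cdg-algebras such that there is a quasi-isomorphism of cdg-algebras $A_D \to A_{D'}$ for all $D$ and $D'$. On the set of pairs $(D,\epsilon)$, where $\epsilon$ is an augmentation of $A_D$, write
\[(D,\epsilon) \sim (D',\mu) \qquad\text{if there is a weak equivalence}\qquad (A_D,\epsilon) \to (A_{D'},\mu).\]
\begin{itemize}
\item[(a)] This is an equivalence relation. If $X$ is its set of classes, then the map $\Aug(A_D) \to X$ sending $[\epsilon]$ to $[D,\epsilon]$ is a bijection for each $D$. The resulting bijection $\Aug(A_{D'}) \to \Aug(A_D)$ is pullback by any quasi-isomorphism of cdg-algebras $A_D \to A_{D'}$.
\item[(b)] The isomorphism type of the graded module $LH(A_D,\epsilon)$ depends only on $[D,\epsilon] \in X$.
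\end{itemize}
\end{lemma}

\begin{proof} Identities and compositions of weak equivalences are weak equivalences, and $\sim$ is symmetric by Lemma \ref{lem:main}. So $\sim$ is an equivalence relation. For fixed $D$ it restricts to weak equivalence of augmentations of $A_D$. Hence the latter is an equivalence relation, and $\Aug(A_D) \to X$ is well defined and injective. By the definition of $\sim$, we have
\[(D,\mu \circ \Phi) \sim (D',\mu) \qquad\text{for every pair $(D',\mu)$ and every quasi-isomorphism $\Phi:A_D \to A_{D'}$.}\]
Since such a $\Phi$ always exists, $\Aug(A_D) \to X$ is surjective. The same formula gives the last claim of (a). Part (b) is Corollary \ref{cor:linearization}.
\end{proof}

\section{Contact Homology} \label{sec:contact}

It remains to check that the contact dg-algebras of $(Y,\xi)$ form a family as in Lemma \ref{lem:classes}.

\subsection{Contact DG-Algebra} \label{subsec:contact_dga} We first indicate where the parts of Theorem \ref{thm:pardon} are found in \cite{pardon}.

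\vspace{3pt}

{\bf Generators And Differential.} Floer data for $(Y,\xi)$ is a triple $D = (\alpha,J,\theta)$. Here $\alpha$ is a non-degenerate contact form, $J$ is a $d\alpha$-compatible complex structure on $\xi$, and $\theta$ lies in Pardon's non-empty set of perturbation data for $(\alpha,J)$. After a trivialization of the orientation lines, $A_D$ is the free graded-commutative $\Q$-algebra on the good Reeb orbits of $\alpha$. A monomial $\Gamma_1 \cdots \Gamma_k$ can occur in $d\Gamma$ only if there is a connected, possibly broken, holomorphic curve in $\R \times Y$ with positive end $\Gamma$ and negative ends $\Gamma_1,\dots,\Gamma_k$ \cite[\S 1.2 and Thm 1.1]{pardon}.

\vspace{3pt}

{\bf Action.} By Stokes' theorem, the period of $\Gamma$ is then at least the sum of the periods of the $\Gamma_j$, with equality only for branched covers of a trivial cylinder (cf. \cite[proof of Lem 1.2]{pardon}). So each $\Gamma_j$ has smaller period than $\Gamma$, unless the monomial is $\Gamma$ itself. That case is excluded because $d$ is odd.

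\vspace{3pt}

{\bf Continuation Maps.} For any $D$ and $D'$, the symplectization of $Y$ is an exact cobordism between the two contact forms. It induces a cdg-algebra map $A_D \to A_{D'}$ \cite[\S 1.3]{pardon}, and this map is a quasi-isomorphism \cite[Lem 1.2]{pardon}.

\subsection{Linearized Contact Homology} The main theorem now follows at once.

\begin{proof}[Proof of Theorem \ref{thm:main}] A non-degenerate contact form on a closed manifold has finitely many Reeb orbits below any given period. We may therefore list the generators of $A_D$ in a sequence of non-decreasing period, and by Theorem \ref{thm:pardon}(a) this makes $A_D$ Sullivan. By Theorem \ref{thm:pardon}(b), Lemma \ref{lem:classes} applies to the family $\{A_D\}$ indexed by all Floer data for $(Y,\xi)$. Its two parts are the two parts of the theorem, with
\[\Aug(Y,\xi) = X \qquad\text{and}\qquad LCH_{[\epsilon]}(Y,\xi) = LH(A_D,\epsilon). \qedhere\]
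\end{proof}

\noindent No choice enters this definition of $\Aug(Y,\xi)$. A co-orientation preserving contactomorphism transports Floer data and identifies the corresponding dg-algebras \cite[Thm 1.1(i)]{pardon}, so it identifies the augmentation classes and their linearized contact homologies.

\begin{remark}[Gradings And Coefficients] Section \ref{sec:algebra} holds in the generality of Remark \ref{rmk:conventions}. The proof therefore applies without change to any version of the contact dg-algebra, with such gradings and coefficients, for which Theorem \ref{thm:pardon} holds. This includes the refinements discussed in \cite[\S 3.2]{chaidez}.
\end{remark}

\begin{remark}[Fillings] As in \cite{chaidez}, we make no claim that the augmentation class defined by an exact filling is independent of the choices made on the filling.
\end{remark}

\section{Comparison With Homotopical Proofs} \label{sec:comparison}

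We close by describing which parts of the earlier arguments have been removed.

\subsection{DGA Homotopies} The proof in \cite[\S 2]{chaidez} has four stages.
\begin{itemize}
\item[(i)] Path algebras and homotopies of pointed cdg-algebras are defined.
\item[(ii)] The map $\Psi$ and a homotopy between $\Phi \circ \Psi$ and $\Id$ are built in a joint induction. For each generator, one integrates a polynomial differential form and then makes two successive corrections.
\item[(iii)] The linearization of a path algebra is computed, and homotopic maps are shown to agree on linearized homology.
\item[(iv)] Pullback of augmentation classes is checked, in three separate arguments, to be well defined, independent of the map and invertible.
\end{itemize}
In our proof, stage (i) is absent. Stages (ii) and (iii) together are replaced by Lemma \ref{lem:main}, whose induction constructs one map by choosing one primitive for each generator. Stage (iv) is replaced by the symmetry of the relation $\sim$.

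\begin{remark}[Recovering The Homotopy] The homotopy in (ii) is not needed, but it can be read off from our proof. Let $P$ be the algebra of polynomial differential forms in one variable $t$. Let $G:E \to E \otimes P$ be the cdg-algebra map that fixes $A$ and sends $x_i$ to $tx_i$ and $y_i$ to $d(tx_i)$. Then $(\pi \otimes \Id) \circ G \circ \sigma$ carries $B_\star$ into $B_\star \otimes P$, and it restricts to $\Phi \circ \Psi$ at $t = 0$ and to $\Id$ at $t = 1$.
\end{remark}

\begin{remark}[Converse] The converse of Corollary \ref{cor:linearization} is also asserted in \cite[\S 2.3]{chaidez}. It plays no role in either proof of Theorem \ref{thm:main}, and it fails in this generality. Let $A$ be free over $\Q$ on an even generator $a$ and an odd generator $b$, with
\[da = 0, \qquad db = a - a^2 \qquad\text{and}\qquad \epsilon(a) = \epsilon(b) = 0.\]
Then $\epsilon:A \to \Q$ is a pointed map between Sullivan algebras whose linearized homologies both vanish, but $H(A) = \Q[a]/(a - a^2)$ has dimension two.
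\end{remark}

\subsection{Model Categories} For $\Z$-graded algebras there is a second route, through the model structure of Hinich \cite{hinich} and the abstract Whitehead theorem. This is explained in \cite[\S 4]{chaidez}. See also C\^ot\'e and Fauteux-Chapleau \cite{cfc} for a homotopical treatment of linearization in the $\Z$-graded setting.

\vspace{3pt}

That route already contains our two steps. The computation of $H(E)$ in Step 1 is the hypothesis (H1) of \cite[\S 2.2]{hinich}, and Step 2 is the reason that Sullivan algebras are cofibrant. It then goes on to construct the rest of the model structure and the homotopy relation, and to prove the Whitehead theorem and the homotopy invariance of linearization. For Theorem \ref{thm:main}, all of this would also have to be carried over to $\Z/2$-gradings. The retraction $\rho$ and the identity $\Phi_*\Psi_* = \pi_*\iota_*\rho_*\sigma_*$ take the place of these further stages.

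\end{document}
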